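\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dlim}[1]{\varprojlim\nolimits^{#1}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The top derived limit of the systems $\bA_{\kappa,\lambda}$}
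\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper settles the conjecture of Basak, Casarosa, Lambie-Hanson, Marun,
Veli\v{c}kovi\'c and Vignati that $\dlim{m}\bA_{\aleph_n,\lambda}[H]=0$ for all
$\lambda$ and $H$ whenever $2^{\aleph_n}<\aleph_m$. The conjecture is
independent of ZFC, relative to a supercompact cardinal. It holds for
$\lambda<\aleph_\omega$, and it holds for all $\lambda$ if $0^\sharp$ does not
exist. For every $n$, it fails in a model of GCH. Under GCH and Chang's
conjecture for $\aleph_\omega$, it already fails for
$\bA_{\aleph_0,\aleph_\omega}[\Z]$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Much is known about the derived limits of the inverse system $\bA$ that
Marde\v{s}i\'c and Prasolov introduced in \cite{MP} to study the additivity of
strong homology. Less is known about its larger relatives
$\bA_{\kappa,\lambda}[H]$, which are indexed by functions
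$\kappa\to[\lambda]^{<\omega}$ and also arise in condensed mathematics --- see
\cite{BL} and \cite{six}. Goblot proved in \cite{Goblot} that a system of
surjections whose index set has cofinality at most $\aleph_k$ has no derived
limits above degree $k$. Lambie-Hanson and Momblona Rodr\'{\i}guez have
characterized the systems of cofinality $\aleph_k$ for which $\dlim{k+1}$
vanishes with all coefficients --- see \cite{LM}. These results depend on the
cofinality of the index set, and say nothing about $\bA_{\kappa,\lambda}[H]$ when
$\lambda\ge\aleph_\omega$.

In \cite[Question 5.1]{six}, Basak, Casarosa, Lambie-Hanson, Marun,
Veli\v{c}kovi\'c and Vignati conjecture a bound that does not involve $\lambda$
at all: for finite $n$ and $m$,
\begin{equation}\label{eq:conj}
2^{\aleph_n}<\aleph_m\quad\Longrightarrow\quad
\dlim{m}\bA_{\aleph_n,\lambda}[H]=0
\end{equation}
for every cardinal $\lambda$ and every abelian group $H$.

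We show that this conjecture is \emph{independent} of ZFC, relative to a
supercompact cardinal. More precisely:
\begin{enumerate}
\item It is true for $\lambda<\aleph_\omega$. It is true for all $\lambda$ if
$0^\sharp$ does not exist. It is also true for all $\lambda$ if the singular
cardinals hypothesis holds and $2^{\aleph_n}\ge\aleph_{n+4}$.
\item For each $n$, there is a model of GCH in which it is false with $m=n+2$.
\item If GCH and Chang's conjecture for $\aleph_\omega$ hold, then
$\dlim{2}\bA_{\aleph_0,\aleph_\omega}[H]\ne0$ for \emph{every} $H\ne0$.
\end{enumerate}
Statement 1 shows that large cardinals cannot be avoided in the other two.

In \S~\ref{sec:notation}, we define the systems and list the set-theoretic
results that we quote.

In \S~\ref{sec:pd}, we express their derived limits as $\Ext$-groups of an ideal
in a ring generated by idempotents. If $2^{\aleph_n}=\aleph_k$, classical
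estimates of projective dimension dispose of the degrees $m\ge k+2$. We claim no
novelty for that range. The whole difficulty is in the single degree $m=k+1$.

In \S~\ref{sec:main}, we study this degree by filtering the ideal. The filtration
can only go wrong at a singular cardinal $\mu$, and there the obstruction is a
set of ordinals below $\mu^+$, which we call \emph{bad points}. A nonstationary
set of bad points can be skipped (proposition~\ref{prop:skip}). Under GCH, and
when $\cf\mu=\aleph_n$, a stationary set of them produces a nonzero class
(proposition~\ref{prop:nonzero}).

The combinatorics here has a history. Our tame ideals are modeled on the
substructures used to study the weak Freese--Nation property. Fuchino and Soukup
showed in \cite{FS} that a weak form of square gives $[\aleph_\omega]^{\aleph_0}$
that property, and that it fails under GCH and Chang's conjecture for
$\aleph_\omega$. Our matrices are a variant of the covering matrices of Viale ---
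see \cite{SV}. Chang's conjecture and Kurepa families are brought to bear on
derived limits in \cite{six} itself.

In \S~\ref{sec:examples}, we give two examples of models with stationarily many
bad points. The second uses Shelah's method of reflecting below a supercompact
cardinal and collapsing; compare \cite{HJS}.

In appendix~\ref{sec:cocycles}, we construct the cocycles needed in
\S~\ref{sec:main}. The method is the one used for non-Whitehead groups --- see
\cite{EM}.

\section{Notation and conventions\label{sec:notation}}

All groups in this paper are abelian. If $u$ is a set, $H^{(u)}$ is the group of
finitely supported functions $u\to H$. We write $\varphi=^*\psi$ if two functions
differ at only finitely many points.

\begin{defn}
A family $D$ of subsets of a set $X$ is \emph{union-closed} if it contains
$\emptyset$ and is closed under finite unions. It is an \emph{ideal} if it is
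also closed under subsets. Given $u\subseteq X$:
\begin{enumerate}
\item $D+u$ is the smallest union-closed family containing $D$ and $u$;
\item the \emph{trace} $D|u$ is the ideal of those subsets of $u$ that lie in the
ideal generated by $D$.
\end{enumerate}
\end{defn}

\begin{rem*}
An ideal is not required to contain all finite subsets of $X$.
\end{rem*}

\begin{defn}
If $D$ is union-closed, $\bA_D[H]$ is the inverse system $\{H^{(u)}\}_{u\in D}$
whose maps are restrictions. Its derived limits are the cohomology groups
$L^j(D;H)$ of the complex
\[
C^j(D;H)=\prod_{u_0\subseteq\dots\subseteq u_j\text{ in }D}H^{(u_0)}
\]
with differential
\[
\partial c(u_0,\dots,u_{j+1})=c(u_1,\dots,u_{j+1})|_{u_0}
+\sum_{l=1}^{j+1}(-1)^lc(u_0,\dots,\widehat{u_l},\dots,u_{j+1})
\]
--- see \cite{Jensen}. If $D\subseteq D'$ are union-closed, $L^j(D',D;H)$ is the
cohomology of the kernel of the surjection $C^*(D';H)\to C^*(D;H)$.
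\end{defn}

We can now define the systems in the title:

\begin{defn}
Fix an infinite cardinal $\kappa$. For a set $W$, let $\cI(W)$ be the ideal of all
$u\subseteq\kappa\times W$ that meet each column $\{\alpha\}\times W$ in a finite
set. Then
\[
\bA_{\kappa,\lambda}[H]=\bA_{\cI(\lambda)}[H].
\]
We write $\pr(u)$ for the projection of $u$ to $W$.
\end{defn}

\begin{rem*}
The members of $\cI(\lambda)$ correspond to functions
$\kappa\to[\lambda]^{<\omega}$. Each has cardinality at most $\kappa$.
\end{rem*}

\begin{condition}\label{cond:main}
From now on,
\[
\kappa=\aleph_n\quad\text{and}\quad\theta=2^\kappa=\aleph_k,
\]
where $n<k<\omega$. In particular, $\theta$ is regular, $\theta^\kappa=\theta$,
and every singular cardinal exceeds $\theta$.
\end{condition}

If $2^\kappa>\aleph_\omega$, statement \eqref{eq:conj} is vacuous, so nothing is
lost.

For singular $\mu$, the principle $\square_\mu$ asserts that there are clubs
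$C_\xi\subseteq\xi$, for limit $\xi<\mu^+$, such that $|C_\xi|<\mu$ and
$C_\eta=C_\xi\cap\eta$ whenever $\eta<\xi$ is a limit point of $C_\xi$.
\emph{Chang's conjecture for $\aleph_\omega$} asserts that, given countably many
finitary functions on $\aleph_{\omega+1}$, there is a set $N$ closed under them
with $|N|=\aleph_1$ and $|N\cap\aleph_\omega|\le\aleph_0$.

We use the following published results.
\begin{description}
\item[S1] If $0^\sharp$ does not exist, the singular cardinals hypothesis holds,
and so does $\square_\mu$ for every singular $\mu$. The singular cardinals
hypothesis implies that $\mu^\kappa=\mu^+$ whenever $\mu>2^\kappa$ and
$\cf\mu\le\kappa$. See \cite{Jech}.
\item[S2] (Shelah) There are clubs $c_\gamma\subseteq\gamma$ of order type
$\kappa^+$, for $\gamma<\kappa^{+3}$ of cofinality $\kappa^+$, such that every
club in $\kappa^{+3}$ contains some $c_\gamma$. See \cite{AM}.
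\item[S3] (Shelah \cite{Diamonds}) If $\mu$ is uncountable, $2^\mu=\mu^+$, and
$E\subseteq\{\xi<\mu^+:\cf\xi\ne\cf\mu\}$ is stationary, then $\diamondsuit_E$
holds.
\item[S4] (Levinski, Magidor and Shelah \cite{LMS}) GCH is consistent with Chang's
conjecture for $\aleph_\omega$, relative to a $2$-huge cardinal.
\item[S5] (Menas \cite{Menas}) If a supercompact cardinal is consistent, it is
consistent with GCH.
\end{description}

\section{Projective dimension\label{sec:pd}}

Let $\Lambda$ be the ring of functions $X\to\Z$ with finite image, and let
$e_u\in\Lambda$ be the characteristic function of $u\subseteq X$. A union-closed
family $D$ defines an ideal
\[
[D]=\bigcup_{u\in D}\Lambda e_u
\]
of $\Lambda$, which depends only on the ideal of sets generated by $D$. The group
$H^{(X)}$ is a $\Lambda$-module under pointwise multiplication.

\begin{prop}\label{prop:ext}
If $D\subseteq D'$ are union-closed, then
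\[
L^j(D;H)=\Ext^j_\Lambda([D],H^{(X)}),\qquad
L^j(D',D;H)=\Ext^j_\Lambda([D']/[D],H^{(X)}).
\]
\end{prop}

\begin{proof}
Let $P_j(D)=\bigoplus_{u_0\subseteq\dots\subseteq u_j}\Lambda e_{u_0}$, with the
alternating sum of faces as differential. If $D$ has a largest member $v$, this
complex contracts onto $\Lambda e_v$. By exactness of directed unions, $P_*(D)$
is always a projective resolution of $[D]$. It is spanned by some of the summands
of $P_*(D')$, so the quotient is a projective resolution of $[D']/[D]$. Finally,
$\Hom_\Lambda(\Lambda e_u,H^{(X)})=H^{(u)}$.
\end{proof}

Since $\Lambda e_u\cap[D]=[D|u]$, we have
\begin{equation}\label{eq:excision}
[D+u]/[D]\cong\Lambda e_u/[D|u].
\end{equation}
The module $\Lambda e_u$ is projective, so
\begin{equation}\label{eq:shift}
L^{j+1}(D+u,D;H)\cong L^j(D|u;H)\qquad\text{for }j\ge1.
\end{equation}

We recall Auslander's lemma \cite{Auslander}: the union of a continuous
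well-ordered chain of modules that starts at $0$, and whose successive quotients
have projective dimension $\le j$, has projective dimension $\le j$. It gives the
following standard estimate (compare \cite{Osofsky}).

\begin{lem}\label{lem:pd}
If an ideal $\cJ$ is generated by at most $\aleph_j$ sets, then $\pd[\cJ]\le j$.
\end{lem}

\begin{proof}
If $j=0$, the generators can be made disjoint, and $[\cJ]$ is a direct sum of
modules $\Lambda e_u$. If $j>0$, then $\cJ$ is the union of a continuous chain of
ideals with at most $\aleph_{j-1}$ generators. By induction, the successive
quotients of the corresponding modules have projective dimension $\le j$.
\end{proof}

\begin{cor}\label{cor:pd}
Let $j\ge1$, and let $D'$ be the union-closed family generated by a union-closed
family $D$ and a well-ordered sequence $\{u_\xi\}$. Suppose that, for each $\xi$,
the trace of $D\cup\{u_\eta:\eta<\xi\}$ on $u_\xi$ is generated by at most
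$\aleph_{j-1}$ sets. Then $\pd([D']/[D])\le j$.
\end{cor}

\begin{proof}
Combine \eqref{eq:excision}, lemma~\ref{lem:pd} and Auslander's lemma.
\end{proof}

A member of $\cI(\lambda)$ has at most $\aleph_k$ subsets. Taking any
well-ordering of $\cI(\lambda)$, we get:

\begin{cor}\label{cor:easy}
$\dlim{m}\bA_{\kappa,\lambda}[H]=0$ for all $m\ge k+2$, all $\lambda$ and all $H$.
\end{cor}

\section{The top derived limit\label{sec:main}}

\subsection{Statement of the results}

\begin{thm}\label{thm:vanish}
Suppose that every singular cardinal $\mu\le\lambda$ with $\cf\mu\le\kappa$
satisfies $\mu^\kappa=\mu^+$. Suppose also that either $\square_\mu$ holds for all
such $\mu$, or $k\ge n+4$. Then
\[
\dlim{m}\bA_{\kappa,\lambda}[H]=0
\]
for all $m>k$ and all $H$.
\end{thm}

\begin{rem*}
The hypotheses are empty if $\lambda<\aleph_\omega$. By S1, they hold for every
$\lambda$ if $0^\sharp$ does not exist. They also hold for every $\lambda$ if
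$k\ge n+4$ and the singular cardinals hypothesis is true.
\end{rem*}

\begin{thm}\label{thm:dichotomy}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_\omega}=\aleph_{\omega+1}$. Then
exactly one of the following holds:
\begin{enumerate}
\item $\dlim{2}\bA_{\aleph_0,\lambda}[H]=0$ for all
$\lambda<\aleph_{\omega+\omega}$ and all $H$;
\item $\dlim{2}\bA_{\aleph_0,\lambda}[H]\ne0$ for all $\lambda\ge\aleph_\omega$
and all $H\ne0$.
\end{enumerate}
The first follows from $\square_{\aleph_\omega}$, and the second follows from
Chang's conjecture for $\aleph_\omega$.
\end{thm}

\begin{rem*}
By S4, the second alternative is consistent relative to a $2$-huge cardinal.
\end{rem*}

\begin{thm}\label{thm:fail}
Let $n<\omega$. If a supercompact cardinal is consistent, then so is GCH together
with
\[
\dlim{n+2}\bA_{\aleph_n,\lambda}[F]\ne0
\]
for some cardinal $\lambda$ and some free abelian group $F$.
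\end{thm}

Since $0^\sharp$ does not exist in $L$, theorems~\ref{thm:vanish} and
\ref{thm:fail} imply our main result:

\begin{cor}
For each $n$, the assertion that \eqref{eq:conj} holds for all $m$, $\lambda$ and
$H$ is independent of $\mathrm{ZFC}+\mathrm{GCH}$, relative to a supercompact
cardinal. Its failure implies that $0^\sharp$ exists.
\end{cor}

\subsection{Tame filtrations}

To gain one degree over corollary~\ref{cor:easy}, we must order $\cI(\lambda)$
with more care.

\begin{defn}
An ideal $\cJ\subseteq\cI(W)$ is \emph{tame} if $\cJ|u$ is generated by fewer than
$\theta$ sets for every $u\in\cI(W)$. A \emph{tame filtration} of $W$ is a
well-ordered sequence that generates $\cI(W)$ and whose proper initial segments
generate tame ideals. If one exists, $W$ is called \emph{filtered}.
\end{defn}

\begin{rem*}
Tameness is unaffected by enlarging $W$, and whether $W$ is filtered depends only
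on $|W|$. If $W'\subseteq W$, then $\cI(W')$ is tame, because its trace on $u$ is
generated by $u\cap(\kappa\times W')$. Fewer than $\theta$ tame ideals together
generate a tame ideal, because $\theta$ is regular.
\end{rem*}

Corollary~\ref{cor:pd}, with $j=k$, and proposition~\ref{prop:ext} imply:

\begin{prop}\label{prop:filtered}
If $\lambda$ is filtered, then $\dlim{m}\bA_{\kappa,\lambda}[H]=0$ for all $m>k$
and all $H$.
\end{prop}

\begin{lem}\label{lem:glue}
Let $\{W_\zeta\}_{\zeta<\gamma}$ be filtered subsets of $W$ such that the ideals
$\cI(W_\zeta)$ together generate $\cI(W)$. Suppose that, for each $\zeta<\gamma$,
the ideals $\cI(W_\eta)$ with $\eta<\zeta$ generate a tame ideal. Then $W$ is
filtered.
\end{lem}

\begin{proof}
Concatenate tame filtrations of the $W_\zeta$. The ideal generated by a proper
initial segment of the result is generated by two tame ideals.
\end{proof}

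\begin{prop}\label{prop:regular}
Every cardinal $\lambda\le\theta$ is filtered. If $\cf\lambda>\kappa$ and all
cardinals below $\lambda$ are filtered, then $\lambda$ is filtered.
\end{prop}

\begin{proof}
If $\lambda\le\theta$, enumerate $\cI(\lambda)$ in order type at most $\theta$.

For the second statement, apply lemma~\ref{lem:glue} with $W_\zeta=\zeta$ for
$\zeta<\lambda$. The $\cI(\zeta)$ exhaust $\cI(\lambda)$ because
$\cf\lambda>\kappa$. If $\zeta$ is a successor or $\cf\zeta>\kappa$, then
$\bigcup_{\eta<\zeta}\cI(\eta)$ has the form $\cI(W')$. Otherwise it is generated
by at most $\kappa$ ideals of that form. In both cases it is tame.
\end{proof}

\subsection{Covering matrices}

The cardinals left over are the singular $\mu$ with $\cf\mu\le\kappa$. Fix one,
and put $\rho=\cf\mu$.

\begin{defn}\label{def:matrix}
A \emph{covering matrix} for $\mu$ is a family of sets $W(\xi,i)\subseteq\mu$, for
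$\xi<\mu^+$ and $i<\rho$, such that:
\begin{enumerate}
\item $|W(\xi,i)|<\mu$, and $W(\xi,i)$ increases with $i$;
\item if $\eta<\xi$, then $W(\eta,i)\subseteq W(\xi,i)$ for all large $i$;
\item every subset of $\mu$ of cardinality $\le\kappa$ lies in some $W(\xi,i)$.
\end{enumerate}
Let $\cW_\xi$ be the ideal of sets contained in $W(\xi,i)$ for some $i$, and put
\[
\cJ_\xi=\bigcup_{i<\rho}\cI(W(\xi,i))=\{u\in\cI(\mu):\pr(u)\in\cW_\xi\}.
\]
A set $x\subseteq\mu$ is a \emph{witness} for a limit ordinal $\delta<\mu^+$ if,
for every $\eta<\delta$, some subset of $x$ belongs to
$\bigcup_{\xi<\delta}\cW_\xi$ but not to $\cW_\eta$. We call $\delta$ \emph{bad} if
$\cf\delta=\theta$ and $\delta$ has a witness of cardinality $\le\kappa$.
\end{defn}

\begin{rem*}
The ideals $\cW_\xi$ and $\cJ_\xi$ increase with $\xi$, and each $\cJ_\xi$ is
tame. If $\cf\delta>\theta$, then $\delta$ has no witness of cardinality
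$\le\kappa$, since such a set has at most $\theta$ subsets.
\end{rem*}

Covering matrices are easy to construct. Choose cardinals
$\theta\le\mu_0<\mu_1<\cdots$, indexed by $\rho$ and cofinal in $\mu$. Choose
clubs $C_\xi\subseteq\xi$ with $|C_\xi|<\mu$, for limit $\xi<\mu^+$. Suppose that
$\{x_\xi\}_{\xi<\mu^+}$ is a list of subsets of $\mu$ of cardinality $\le\mu_0$
that includes all those of cardinality $\le\kappa$. Such a list exists if
$\mu^\kappa=\mu^+$. Put $W(0,i)=\emptyset$ and
$W(\xi+1,i)=W(\xi,i)\cup x_\xi$, and for limit $\xi$ put
\begin{equation}\label{eq:matrix}
W(\xi,i)=\begin{cases}
\bigcup_{\eta\in C_\xi}W(\eta,i)&\text{if }|C_\xi|\le\mu_i,\\
\emptyset&\text{otherwise.}
\end{cases}
\end{equation}
Induction on $\xi$ shows that $|W(\xi,i)|\le\mu_i$ and that statements 1 and 2 of
definition~\ref{def:matrix} hold. Statement 3 is clear.

\begin{prop}\label{prop:skip}
Suppose that all cardinals below $\mu$ are filtered, and that $\mu$ has a covering
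matrix whose bad points form a nonstationary set. Then $\mu$ is filtered.
\end{prop}

\begin{proof}
Let $C\subseteq\mu^+$ be a club with no bad points. We claim that
$\bigcup_{\eta<\delta}\cJ_\eta$ is tame for each limit point $\delta$ of $C$.

If $\cf\delta<\theta$, it is generated by fewer than $\theta$ tame ideals. If
$\cf\delta\ge\theta$ and $u\in\cI(\mu)$, then $\pr(u)$ is not a witness for
$\delta$. So the trace on $u$ equals $\cJ_\eta|u$ for a single $\eta<\delta$, and
this has at most $\kappa$ generators. The claim follows.

Now order the sets $W(\xi,i)$, for $(\xi,i)\in C\times\rho$, lexicographically.
They are filtered, and the ideals $\cI(W(\xi,i))$ exhaust $\cI(\mu)$. The ideals
that precede position $(\xi,i)$ generate the same ideal as
$\bigcup_{\eta\in C\cap\xi}\cJ_\eta$ together with at most $\kappa$ tame ideals.
This union is empty, or is a single $\cJ_\eta$, or is covered by the claim.
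Lemma~\ref{lem:glue} applies.
\end{proof}

\subsection{Proof of theorem~\ref{thm:vanish}}

By propositions~\ref{prop:filtered}, \ref{prop:regular} and \ref{prop:skip}, and
induction on $\lambda$, it suffices to prove the next two lemmas. In both we
assume $\mu^\kappa=\mu^+$ and use the matrix \eqref{eq:matrix}.

\begin{lem}\label{lem:square}
If $\{C_\xi\}$ is a $\square_\mu$-sequence, there are no bad points.
\end{lem}

\begin{proof}
Let $\cf\delta=\theta$ and $|x|\le\kappa$. Consider the $i$ with
$|C_\delta|\le\mu_i$. For each of them, each point of $x\cap W(\delta,i)$ lies in
$W(\zeta,i)$ for some $\zeta\in C_\delta$. At most $\kappa$ ordinals $\zeta$ are
needed in all, so they lie below a limit point $\eta<\delta$ of $C_\delta$. Since
$C_\eta=C_\delta\cap\eta$, we get
\[
x\cap W(\delta,i)\subseteq W(\eta,i)
\]
for all these $i$. So every subset of $x$ in $\cW_\delta$ is in $\cW_\eta$, and
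$x$ is not a witness.
\end{proof}

The second lemma adapts Shelah's club-guessing argument for exact upper bounds ---
see \cite{AM} and \cite{SV}.

\begin{lem}\label{lem:guess}
If $k\ge n+4$ and each $C_\xi$ has order type $\cf\xi$, there are no bad points.
\end{lem}

\begin{proof}
Suppose that $\cf\delta=\theta$ and that $x$ is a witness for $\delta$ with
$|x|\le\kappa$. Let $\{c_\gamma\}$ be as in S2. We define a continuous increasing
sequence $\{\eta_\alpha\}_{\alpha<\kappa^{+3}}$ below $\delta$, starting with
$\eta_0=0$. Given the terms through $\eta_\alpha$, put
\[
Z_{\alpha,\gamma}(i)=\bigcup\{W(\eta_\beta,i):\beta\in c_\gamma,\ \beta\le\alpha\}.
\]
For each $\gamma$, ask whether there is a $\sigma<\delta$ with
\begin{equation}\label{eq:escape}
x\cap W(\sigma,i)\not\subseteq Z_{\alpha,\gamma}(i)\quad\text{for all large }i,
\end{equation}
and choose one if there is. Let $\eta_{\alpha+1}<\delta$ exceed $\eta_\alpha$ and
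all the chosen ordinals. The construction stays below $\delta$ because
$\kappa^{+3}<\theta$. For the same reason, $\zeta=\sup_\alpha\eta_\alpha$ is below
$\delta$.

The set $\{\alpha:\eta_\alpha\in C_\zeta\}$ is a club in $\kappa^{+3}$, so it
contains some $c_\gamma$. Fix this $\gamma$. Since $|C_\zeta|\le\mu_0$,
equation~\eqref{eq:matrix} gives $Z_{\alpha,\gamma}(i)\subseteq W(\zeta,i)$ for all
$\alpha$ and $i$. Since $x$ is a witness, there are $\sigma<\delta$ and $i_0$ with
$x\cap W(\sigma,i_0)\notin\cW_\zeta$. This $\sigma$ satisfies \eqref{eq:escape} for
every $\alpha$, so an ordinal was chosen for $\gamma$ at every step.

For $\alpha\in c_\gamma$, let $\alpha'$ be the next element of $c_\gamma$. The
ordinal chosen at step $\alpha$ is below $\eta_{\alpha'}$. By statement 2 of
definition~\ref{def:matrix}, there are an index $i_\alpha$ and a point
\[
a_\alpha\in\bigl(x\cap W(\eta_{\alpha'},i_\alpha)\bigr)\setminus
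Z_{\alpha,\gamma}(i_\alpha).
\]
There are $\kappa^+$ values of $\alpha$ with the same index $i_\alpha=i$. If
$\alpha<\beta$ are two of them, then $a_\alpha\in Z_{\beta,\gamma}(i)$ and
$a_\beta\notin Z_{\beta,\gamma}(i)$. So $x$ has $\kappa^+$ distinct points, a
contradiction.
\end{proof}

\subsection{The stationary case}

We now turn bad points into cohomology classes, using the results of
appendix~\ref{sec:cocycles}.

\begin{prop}\label{prop:nonzero}
Suppose that $2^\kappa=\kappa^+$, that $\mu$ is singular with $\cf\mu=\kappa$, and
that $\nu^\kappa<\mu$ for all $\nu<\mu$. Suppose that $\mu$ has a covering matrix
whose set $E$ of bad points is stationary. Then:
\begin{enumerate}
\item there is a free group $F$ with $\dlim{n+2}\bA_{\kappa,\lambda}[F]\ne0$ for
all $\lambda\ge\mu$;
\item if $n=0$ and $2^\mu=\mu^+$, then $\dlim{2}\bA_{\kappa,\lambda}[H]\ne0$ for
all $\lambda\ge\mu$ and all $H\ne0$.
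\end{enumerate}
\end{prop}

\begin{proof}
Since $[\cI(\lambda)]=[\cI(\mu)]\oplus[\cI(\lambda\setminus\mu)]$, we may assume
that $\lambda=\mu$. Put
\[
D_\xi=\{\emptyset\}\cup\bigcup_{\eta<\xi}\cJ_\eta.
\]
This is a continuous chain of ideals of cardinality $\le\mu$, with union
$\cI(\mu)$. Every ideal on a member of $\cI(\mu)$ has at most $\aleph_{n+1}$
elements. So hypothesis 1 of lemma~\ref{lem:step} holds with $\nu=\mu^+$ and
$j=n+2$.

Let $\delta\in E$, and let $x$ be a witness of cardinality $\le\kappa$. Let
$u_\delta\in\cI(\mu)$ be the graph of a surjection $\kappa\to x$, and put
$\cT=D_\delta|u_\delta$. We check the hypotheses of lemma~\ref{lem:complete}.

Since $\cf\delta=\kappa^+$, any $\kappa$ members of $\cT$ lie in a single
$\cJ_\eta$ with $\eta<\delta$. Since $\rho=\kappa$ is regular, it follows that
$\cT$ is closed under unions of fewer than $\kappa$ members. If $\cT$ had $\kappa$
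generators, it would be contained in such a $\cJ_\eta$. This is impossible,
because $x$ is a witness and every subset of $x$ is the projection of a subset of
$u_\delta$. Finally, $|\cT|\le\kappa^+$.

Lemma~\ref{lem:complete} and \eqref{eq:shift} now give a free group $F_\delta$
with
\[
L^{n+2}(D_\delta+u_\delta,D_\delta;F_\delta)\cong L^{n+1}(\cT;F_\delta)\ne0.
\]
Lemma~\ref{lem:step} proves statement 1.

For statement 2, first let $H\ne0$ be countable. Lemma~\ref{lem:ch} and
\eqref{eq:shift} show that $L^2(D_\delta+u_\delta,D_\delta;H)\ne0$ for all
$\delta\in E$. The points of $E$ have cofinality $\aleph_1\ne\cf\mu$, so
$\diamondsuit_E$ holds by S3. The last part of lemma~\ref{lem:step} gives
$\dlim{2}\bA_{\kappa,\mu}[H]\ne0$.

An arbitrary $H\ne0$ has a nonzero homomorphism to $\mathbb{Q}/\Z$, hence a
countable quotient $H'\ne0$. All third derived limits vanish by
corollary~\ref{cor:easy}. So $\dlim{2}\bA_{\kappa,\mu}[H]$ surjects onto
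$\dlim{2}\bA_{\kappa,\mu}[H']$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:dichotomy}]
Take $\kappa=\aleph_0$ and $\mu=\aleph_\omega$. The hypotheses give
$\mu^\kappa=\mu^+$ and $\nu^\kappa<\mu$ for $\nu<\mu$. Fix a covering matrix. If
its bad points are nonstationary, propositions~\ref{prop:regular} and
\ref{prop:skip} show that every $\lambda<\aleph_{\omega+\omega}$ is filtered, and
we get the first alternative. Otherwise proposition~\ref{prop:nonzero} gives the
second. The last sentence of the theorem follows from lemma~\ref{lem:square} and
example~\ref{exa:chang} below.
\end{proof}

\section{Examples\label{sec:examples}}

It remains to find stationary sets of bad points. Both examples begin in the same
way. Given a covering matrix and $\xi<\mu^+$, choose points
$a(\xi,i)\in\mu\setminus W(\xi,i)$ and put $y_\xi=\{a(\xi,i):i<\rho\}$. Then there
is an ordinal $s(\xi)>\xi$ with
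\begin{equation}\label{eq:new}
y_\xi\in\cW_{s(\xi)}\setminus\cW_\xi.
\end{equation}
We are free to increase $s(\xi)$.

\begin{example}\label{exa:chang}
Let $\kappa=\aleph_0$, $\theta=\aleph_1$ and $\mu=\aleph_\omega$, and assume
Chang's conjecture for $\aleph_\omega$. We claim that every covering matrix has
stationarily many bad points.

Let $C\subseteq\mu^+$ be a club, and arrange that $s$ takes values in $C$. Choose
a function $g:\mu^+\times\mu^+\to\mu$ such that $g(\xi,\cdot)$ is injective on
$\xi$ for each $\xi$. There is a set $N\subseteq\mu^+$ of cardinality $\aleph_1$,
closed under $s$, $g$ and all the $a(\cdot,i)$, such that $x=N\cap\mu$ is
countable.

If $\xi\in N$, then $g(\xi,\cdot)$ embeds $N\cap\xi$ in $x$. So $N$ has order type
$\omega_1$, and $\delta=\sup N$ has cofinality $\aleph_1$. Closure under $s$ gives
$\delta\in C$. For $\xi\in N$, we have $y_\xi\subseteq x$ and $s(\xi)<\delta$. By
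\eqref{eq:new}, $x$ is a witness for $\delta$, so $\delta$ is bad.
\end{example}

The next example proves theorem~\ref{thm:fail}.

\begin{example}
Let $\kappa=\aleph_n$. By S5, we may start with a model $V$ of GCH in which $\chi$
is supercompact. Put $\mu=\chi^{+\kappa}$, so that $\cf\mu=\kappa$. There are
$\mu^+$ subsets of $\mu$ of cardinality less than $\chi$. Build the matrix
\eqref{eq:matrix} from a list of all of them, with $\mu_0\ge\chi$.

For a singular cardinal $\nu<\chi$ of cofinality $\kappa$, let $E_\nu$ be the set
of $\delta<\mu^+$ that have cofinality $\nu^+$ and a witness of cardinality $\nu$.
We claim that some $E_\nu$ is stationary.

Let $\iota:V\to M$ be an elementary embedding with critical point $\chi$, where
$\iota(\chi)>\mu^+$ and $M$ is closed under $\mu^+$-sequences. Put
\[
\delta=\sup\iota[\mu^+]<\iota(\mu^+),\qquad x=\iota[\mu].
\]
In $M$, the ordinal $\delta$ has cofinality $\mu^+$, the set $x$ has cardinality
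$\mu$, and $\mu<\iota(\chi)$ is singular of cofinality $\kappa$. Since
$|y_\xi|<\chi$, we have $\iota(y_\xi)=\iota[y_\xi]\subseteq x$. Applying $\iota$ to
\eqref{eq:new} for all $\xi$ shows that $x$ is a witness for $\delta$ with respect
to the image of the matrix. Moreover, $\delta\in\iota(C)$ for every club
$C\subseteq\mu^+$. By elementarity, every club meets $\bigcup_\nu E_\nu$. This is
a union of fewer than $\mu^+$ sets, so the claim follows.

Fix $\nu$ with $E_\nu$ stationary, and force with the collapse
$\mathrm{Col}(\kappa,\nu)$ of $\nu$ to $\kappa$ by conditions of cardinality less
than $\kappa$. This forcing adds no sequences of length less than $\kappa$, and it
has cardinality $\nu^{<\kappa}=\nu$. In the extension, therefore:
\begin{enumerate}
\item $\kappa$ is still $\aleph_n$, the old $\nu^+$ is $\kappa^+$, and GCH holds;
\item $\mu$ is still singular of cofinality $\kappa$, and $E_\nu$ is still
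stationary in $\mu^+$;
\item every subset of $\mu$ of cardinality $\le\kappa$ is contained in a set from
$V$ of $V$-cardinality $\le\nu$, so our matrix is still a covering matrix.
\end{enumerate}
A set $x$ is a witness for $\delta$ exactly when, for each $\eta<\delta$, some
$x\cap W(\xi,i)$ with $\xi<\delta$ is contained in no $W(\eta,i')$. This property
is absolute. So every point of $E_\nu$ now has cofinality $\kappa^+$ and a witness
of cardinality $\kappa$ --- i.e., it is bad. Proposition~\ref{prop:nonzero} gives a
free group $F$ with
\[
\dlim{n+2}\bA_{\aleph_n,\mu}[F]\ne0,
\]
although $2^{\aleph_n}=\aleph_{n+1}<\aleph_{n+2}$.
\end{example}

\begin{rem*}
Both examples have $k=n+1$. We have not determined whether \eqref{eq:conj} can
fail when $k>n+1$. By theorem~\ref{thm:vanish}, a failure with $k\ge n+4$ would
violate the singular cardinals hypothesis.
\end{rem*}

\appendix

\section{Construction of cocycles\label{sec:cocycles}}

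The results of this appendix use only \S~\ref{sec:pd}. The first one assembles
stationarily many relative classes into an absolute class.

\begin{lem}\label{lem:step}
Let $\nu$ be an uncountable regular cardinal and let $j\ge1$. Let
$D=\bigcup_{\xi<\nu}D_\xi$ be the union of a continuous increasing chain of
union-closed families of subsets of $X$, each of cardinality less than $\nu$.
Suppose that:
\begin{enumerate}
\item the trace of any subfamily of $D$ of cardinality less than $\nu$ on any
member of $D$ is generated by at most $\aleph_{j-1}$ sets;
\item $E\subseteq\nu$ is stationary, and for each $\xi\in E$ there are
$u_\xi\in D$ and a group $H_\xi$ with $L^j(D_\xi+u_\xi,D_\xi;H_\xi)\ne0$.
\end{enumerate}
Then $L^j(D;G)\ne0$, where $G=\bigoplus_{\xi\in E}H_\xi$.

If all the $H_\xi$ equal one group $H$ with $|H^{(X)}|\le\nu$, and
$\diamondsuit_E$ holds, then $L^j(D;H)\ne0$.
\end{lem}

\begin{rem*}
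Hypothesis 1 is automatic if $\nu=\aleph_j$.
\end{rem*}

\begin{proof}
Let $D'\subseteq D''\subseteq D$ be union-closed and of cardinality less than
$\nu$. By hypothesis 1, corollary~\ref{cor:pd} and proposition~\ref{prop:ext}, the
group $L^{j+1}(D'',D';K)$ vanishes for every $K$. It follows that \emph{every
$j$-cocycle on $D'$ extends to one on $D''$}. Indeed, if $c$ is any cochain
extending it, then $\partial c=\partial b$ for some $b$ that vanishes on $D'$, and
$c-b$ is the required extension.

For $\xi\in E$, choose a $j$-cocycle $z_\xi$ on $D_\xi+u_\xi$, with coefficients in
$H_\xi$, that vanishes on $D_\xi$ and is not the coboundary of a cochain vanishing
on $D_\xi$. Choose a club $C\subseteq\nu$ such that $u_\xi\in D_{\xi'}$ whenever
$\xi\in E$, $\xi'\in C$ and $\xi<\xi'$. We will construct cocycles $c_\xi$ on
$D_\xi$, for $\xi\in C$, each extending the earlier ones. We start with $0$ and
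take unions at limit points of $C$. The union $c$ of all the $c_\xi$ will be a
cocycle on $D$.

For the first statement, let $G_{<\xi}$ be the sum of the $H_\eta$ with
$\eta\in E\cap\xi$. We keep the coefficients of $c_\xi$ in $G_{<\xi}$. Let $\xi'$ be
the successor of $\xi$ in $C$. Extend $c_\xi$ to a cocycle on $D_{\xi'}$ with
coefficients in $G_{<\xi}$. If $\xi\in E$, add to it an extension of $z_\xi$ with
coefficients in $H_\xi$. The result is $c_{\xi'}$.

Suppose that $c=\partial t$. Each value of $t$ involves finitely many summands of
$G$, and $|D_\xi|<\nu$. So the restriction of $t$ to $D_\xi$ has coefficients in
$G_{<\xi}$ for a club of $\xi$. Choose such a $\xi$ in $E\cap C$. On $D_\xi+u_\xi$,
the $H_\xi$-component of $t$ has coboundary $z_\xi$, and it vanishes on $D_\xi$.
This contradicts the choice of $z_\xi$.

For the second statement, $\diamondsuit_E$ provides cochains
$t_\xi\in C^{j-1}(D_\xi;H)$ such that every $t\in C^{j-1}(D;H)$ restricts to
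$t_\xi$ for stationarily many $\xi\in E$. Given $c_\xi$ with $\xi\in E\cap C$,
extend it to a cocycle $c'$ on $D_\xi+u_\xi$. The cocycles $c'$ and $c'+z_\xi$
cannot both be coboundaries of cochains that extend $t_\xi$, since the difference
of those cochains would vanish on $D_\xi$ and have coboundary $z_\xi$. Choose one
that is not, and extend it to $D_{\xi'}$. If $\xi\notin E$, extend $c_\xi$
arbitrarily. If $c=\partial t$, we get a contradiction at any $\xi\in E\cap C$
where $t$ restricts to $t_\xi$.
\end{proof}

The next lemma is a form of Mitchell's theorem \cite{Mitchell} on the
cohomological dimension of $\omega_j$.

\begin{lem}\label{lem:chain}
Let $D$ be union-closed, and suppose that $D|u$ is generated by a strictly
increasing sequence $\{v_\alpha\}_{\alpha<\omega_j}$, where $j\ge0$. Then
$L^{j+1}(D+u,D;F)\ne0$ for some free group $F$.
\end{lem}

\begin{proof}
Let $j=0$ and $F=\Z$. By \eqref{eq:excision}, the group in question is the
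cokernel of $\Z^{(u)}\to\varprojlim\Z^{(v_\alpha)}$. Choose one point from each
$v_{\alpha+1}\setminus v_\alpha$. The characteristic function of the set of these
points is not in the image.

Let $j>0$. By \eqref{eq:shift} and proposition~\ref{prop:ext}, we must show that
$L^j(D';F)\ne0$, where $D'=\{\emptyset\}\cup\{v_\alpha:\alpha<\omega_j\}$. Put
$D'_\xi=\{\emptyset\}\cup\{v_\alpha:\alpha<\xi\}$. If $\cf\xi=\omega_{j-1}$, the
induction hypothesis gives a free group $F_\xi$ with
$L^j(D'_\xi+v_\xi,D'_\xi;F_\xi)\ne0$. These $\xi$ form a stationary subset of
$\omega_j$, so lemma~\ref{lem:step} applies.
\end{proof}

\begin{lem}\label{lem:complete}
Let $\cT$ be an ideal on a set of cardinality at most $\kappa=\aleph_n$ that is
closed under unions of fewer than $\kappa$ members. Suppose that $\cT$ is generated
by $\kappa^+$ sets but not by $\kappa$ sets. Then $L^{n+1}(\cT;F)\ne0$ for some free
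group $F$.
\end{lem}

\begin{proof}
Any $\kappa$ members of $\cT$ are dominated by an increasing $\kappa$-sequence in
$\cT$, in the sense that each is contained in one of its terms. So there is a
continuous increasing chain $\{D_\xi\}_{\xi<\kappa^+}$ of union-closed subfamilies
of $\cT$, each of cardinality $\le\kappa$, whose union $D$ generates $\cT$, and such
that $D_{\xi+1}$ contains an increasing $\kappa$-sequence dominating $D_\xi$. For
all large $\xi$, we have $\bigcup D_\xi=\bigcup\cT$.

Take such a $\xi$ of cofinality $\kappa$. Fewer than $\kappa$ members of $D_\xi$ lie
in some $D_\eta$ with $\eta<\xi$, so they have an upper bound in $D_{\eta+1}$. It
follows that $D_\xi$ has a cofinal increasing $\kappa$-sequence.

Since $D_\xi$ does not generate $\cT$, some $u_\xi\in D$ lies outside the ideal that
it generates. The trace $D_\xi|u_\xi$ is generated by an increasing
$\kappa$-sequence of proper subsets of $u_\xi$ whose union is $u_\xi$. This sequence
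is not eventually constant, so it has a strictly increasing subsequence of length
$\kappa$. By lemma~\ref{lem:chain}, there is a free group $F_\xi$ with
$L^{n+1}(D_\xi+u_\xi,D_\xi;F_\xi)\ne0$. Now apply lemma~\ref{lem:step} with
$\nu=\aleph_{n+1}$ and $j=n+1$.
\end{proof}

When $n=0$, the continuum hypothesis allows us to use small coefficients. The
argument is essentially that of \cite{MP}.

\begin{lem}\label{lem:ch}
Assume $2^{\aleph_0}=\aleph_1$. Let $\cT$ be an ideal on a countable set that is not
countably generated, and let $H\ne0$ be a countable group. Then $L^1(\cT;H)\ne0$.
\end{lem}

\begin{proof}
Put $u=\bigcup\cT$, so that $\cT$ contains all finite subsets of $u$. Enumerate
$\cT$ as $\{t_\alpha\}_{\alpha<\omega_1}$, and the functions $u\to H$ as
$\{\psi_\alpha\}_{\alpha<\omega_1}$. We will construct an increasing chain of
countably generated ideals $\cT_\alpha\subseteq\cT$ and functions
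$f_\alpha:u\to H$ such that:
\begin{enumerate}
\item $\cT_\alpha$ contains $t_\alpha$ and all finite subsets of $u$;
\item if $\gamma<\alpha$, then $f_\alpha=^*f_\gamma$ on each member of $\cT_\gamma$;
\item $f_\alpha$ and $\psi_\alpha$ differ at infinitely many points of some member
of $\cT_\alpha$.
\end{enumerate}

At step $\alpha$, let $\cT'$ be generated by the finite sets and the earlier ideals.
It is generated by a sequence $\emptyset=v_0\subseteq v_1\subseteq\cdots$ with union
$u$. If $\alpha=0$, put $f=0$. Otherwise, choose $\gamma_l<\alpha$ with
$v_l\in\cT_{\gamma_l}$, and let $f=f_{\gamma_l}$ on $v_l\setminus v_{l-1}$ for
$l\ge1$. Every member of $\cT'$ lies in some $v_l$, so statement 2 for the earlier
steps implies statement 2 for $f$.

Choose $v\in\cT\setminus\cT'$. Each $v\setminus v_l$ is infinite, so there are
distinct points $a_l\in v\setminus v_l$. Each member of $\cT'$ contains only
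finitely many of them. Obtain $f_\alpha$ by changing $f$ at these points so that
$f_\alpha(a_l)\ne\psi_\alpha(a_l)$ for all $l$. Let $\cT_\alpha$ be generated by
$\cT'$, $v$ and $t_\alpha$. This completes the construction.

For $w\in\cT$, put $\varphi_w=f_\alpha|_w$, where $\alpha$ is least with
$w\in\cT_\alpha$. By statement 2, the formula
\[
c(w,w')=\varphi_{w'}|_w-\varphi_w
\]
defines a cocycle in $C^1(\cT;H)$. If $c=\partial t$, the functions
$\varphi_w-t(w)$ are compatible under restriction. They fit together to give a
function $\psi:u\to H$ with $\psi|_w=^*\varphi_w$ for all $w\in\cT$. But
$\psi=\psi_\alpha$ for some $\alpha$, which contradicts statements 2 and 3.
\end{proof}

\end{document}
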